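\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}

\title[Cyclotomic $h$-polynomials of Gorenstein domains]{Cyclotomic $h$-polynomials and Complete Intersection Type for Gorenstein Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $h$-polynomial of a standard graded normal Gorenstein domain can have all its roots on the unit circle without being the $h$-polynomial of a standard graded complete intersection. For every $n\ge3$ we construct a smooth arithmetically Gorenstein curve in $\PP^5$ with $h$-polynomial
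\[
(1+t+t^2)(1+t+\cdots+t^{n-1})^3(1+t^{n+1}).
\]
It follows that such domains exist in every codimension at least~$4$ and every dimension at least~$2$.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert series gives the simplest test for a graded ring to be a complete intersection. Let $R$ be a standard graded $\C$-algebra, and write
\[
H_R(t)=\sum_{k\ge0}\dim_\C R_k\,t^k=\frac{h_R(t)}{(1-t)^{\dim R}}.
\]
If $R$ is a complete intersection, then its \emph{$h$-polynomial} $h_R$ is a product of polynomials
\[
\Psi_m(t)=1+t+\cdots+t^{m-1}.
\]
In the terminology of~\cite{HY}, such a product is \emph{of type CI}, and $R$ is \emph{cyclotomic} if all roots of $h_R$ lie on the unit circle. Thus complete intersections are cyclotomic.

There are several partial converses. Borz\`\i{} and D'Al\`\i{} proved that a cyclotomic algebra is a complete intersection if it is Koszul or if its $h$-polynomial is irreducible~\cite[Theorems~3.9 and~4.3]{BD}. They also observed that a cyclotomic Cohen--Macaulay domain is Gorenstein, by a theorem of Stanley~\cite[Theorem~4.4]{Stanley}. For numerical semigroup rings, with their natural grading, the full converse is a conjecture of Ciolan, Garc\'\i a-S\'anchez, and Moree~\cite{CGM}.

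In general the Hilbert series does not detect complete intersections, even among domains; see~\cite[Section~3]{Stanley}. For instance, a trigonal canonical curve of genus~$5$ has $h$-polynomial $(1+t)^3$. This leaves a numerical question: must the $h$-polynomial of a cyclotomic algebra be of type CI? Higashitani and Ueyama showed that the answer is negative for arbitrary algebras (see the account in~\cite[Section~1]{HY}). Higashitani and Yanagida~\cite{HY} gave Cohen--Macaulay and Gorenstein examples. These come from Macaulay's theorem and from simplicial complexes, which do not produce domains. The Hilbert functions of domains are much more restricted, and to our knowledge the question has remained open for them. We answer it in the negative.

\begin{theorem}\label{thm:main}
For every integer $n\ge3$ there is a smooth irreducible curve $X\subset\PP^5$ whose homogeneous coordinate ring $R_X$ is a normal Gorenstein domain with
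\[
h_{R_X}(t)=\Psi_3(t)\,\Psi_n(t)^3\,(1+t^{n+1}).
\]
This polynomial has all its roots on the unit circle and is not of type CI.
\end{theorem}

\begin{remark}
For $n=3$ the curve has degree $162$ and $h$-vector
\[
(1,4,10,16,20,20,20,20,20,16,10,4,1).
\]
\end{remark}

Corollary~\ref{cor:codim} extends Theorem~\ref{thm:main} to every codimension $c\ge4$ and shows that no such Cohen--Macaulay domain exists for $c\le2$. We do not decide the case $c=3$. By Corollary~\ref{cor:mult}, every positive multiple of $162$ occurs as a multiplicity.

The construction starts from a cubic section $Y$ of a determinantal threefold in $\PP^5$. A twisted anticanonical divisor on an arithmetically Cohen--Macaulay surface is arithmetically Gorenstein; this is a standard device of Gorenstein liaison~\cite[Section~5]{KMMNP}. For a suitable twist, the numerator of the Hilbert series of such a divisor on $Y$ differs from the required cyclotomic product by
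\[
t^{2n-1}(1-t^3)(1-t)^3.
\]
To cancel this term, we choose $Y$ to contain a plane and replace it by the residual surface. The main work is to show that the residual surface is smooth and arithmetically Cohen--Macaulay.

\medskip

In Section~2 we fix notation and recall three standard facts. The surface is constructed in Section~3 and the curve in Section~4. The corollaries are proved in Section~5.

\section{Preliminaries}

We work over $\C$ and refer to~\cite{BH} for Cohen--Macaulay rings and canonical modules. The \emph{codimension} of a standard graded algebra $R$ is $\dim_\C R_1-\dim R$, which is the coefficient of $t$ in $h_R$. Its \emph{multiplicity} is $h_R(1)$.

Set
\[
S=\C[x_1,x_2,x_3,y_1,y_2,y_3],\qquad \PP^5=\operatorname{Proj}S.
\]
For a closed subscheme $T\subset\PP^5$, let $I_T$ be its saturated ideal, and put
\[
R_T=S/I_T,\qquad N_T(t)=(1-t)^6H_{R_T}(t).
\]
We call $T$ arithmetically Cohen--Macaulay, or arithmetically Gorenstein, if $R_T$ has the corresponding property. If $R_T$ has depth at least~$2$, then $R_T=\bigoplus_kH^0(\cO_T(k))$, and in particular $T$ is connected. If in addition $\dim T=2$, then $R_T$ is Cohen--Macaulay exactly when $H^1(\cO_T(k))=0$ for all $k\in\Z$.

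We write $\Phi_m$ for the $m$-th cyclotomic polynomial.

\begin{lemma}[{cf.~\cite[Section~2]{HY}}]\label{lem:test}
Let $m\ge2$. A polynomial that is divisible by $\Phi_{2m}$ but not by $\Phi_m$ is not of type CI.
\end{lemma}

\begin{proof}
If $\Phi_{2m}$ divides $\Psi_d$, then $2m$ divides $d$, so $\Phi_m$ divides $\Psi_d$ as well.
\end{proof}

We use the Bertini theorem in the following form.

\begin{lemma}[{cf.~\cite{Kleiman}}]\label{lem:bertini}
Let $\mathcal G$ be a vector bundle on a smooth variety $T$, generated by a finite-dimensional space $W$ of sections. Let $\Sigma$ be a smooth locally closed subvariety of the total space of $\mathcal G$. Then a general section in $W$ is transversal to $\Sigma$.
\end{lemma}

\begin{proof}
The evaluation map from $W\times T$ to the total space of $\mathcal G$ is smooth, so the preimage of $\Sigma$ is smooth. Apply generic smoothness to the projection of this preimage to $W$.
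\end{proof}

Finally, we recall the properties of twisted anticanonical divisors.

\begin{proposition}[{cf.~\cite[Section~5]{KMMNP}}]\label{prop:anti}
Let $Z\subset\PP^5$ be a smooth irreducible arithmetically Cohen--Macaulay surface. Let $X$ be a nonzero effective divisor on $Z$ with $\cO_Z(X)\simeq\omega_Z^{-1}(r)$. Then $X$ is arithmetically Gorenstein, and
\begin{equation}\label{eq:anti}
N_X(t)=N_Z(t)+t^{r+6}N_Z(t^{-1}).
\end{equation}
\end{proposition}

\begin{proof}
The ideal of $X$ in $R_Z$ is
\[
\bigoplus_kH^0\bigl(\omega_Z(k-r)\bigr)\simeq\omega_{R_Z}(-r).
\]
The quotient of a Cohen--Macaulay domain by a proper ideal isomorphic to the canonical module is Gorenstein~\cite[Proposition~3.3.18]{BH}. Since $\dim R_Z=3$, the Hilbert series of $\omega_{R_Z}$ is $-H_{R_Z}(t^{-1})$; see~\cite[Section~4.4]{BH}. Hence
\[
H_{R_X}(t)=H_{R_Z}(t)+t^rH_{R_Z}(t^{-1}),
\]
and multiplication by $(1-t)^6$ gives~\eqref{eq:anti}.
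\end{proof}

\section{Determinantal threefolds and the residual surface}

Fix $n\ge3$, and consider the disjoint planes
\[
\Pi=\{y_1=y_2=y_3=0\},\qquad L=\{x_1=x_2=x_3=0\}
\]
in $\PP^5$. For $1\le i,k\le3$, choose general forms $b_{ik}\in S_{n-2}$ and $q_k\in S_2$. Set
\[
a_i=\sum_{k=1}^3b_{ik}y_k\in S_{n-1},\qquad g=\sum_{k=1}^3q_ky_k\in S_3.
\]
Let $J\subset S$ be the ideal generated by the $2\times2$ minors of
\[
\begin{pmatrix}x_1&x_2&x_3\\ a_1&a_2&a_3\end{pmatrix}.
\]
These minors have degree $n$. Let $Y\subset\PP^5$ be the subscheme defined by $J+(g)$. It contains $\Pi$. We denote by $Z$ the closure of $Y\setminus\Pi$, with the reduced structure.

\begin{lemma}\label{lem:local}
The scheme $Y=Z\cup\Pi$ is a reduced local complete intersection of pure dimension~$2$. The scheme $Z$ is smooth of pure dimension~$2$. The scheme-theoretic intersection $C=Z\cap\Pi$ is a smooth plane curve of degree $2n-1$.
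\end{lemma}

\begin{proof}
We first look at the points of $L$. The restrictions of $a_1,a_2,a_3,g$ to $L$ are general forms in $y_1,y_2,y_3$. Hence the $a_i$ have no common zero on $L$, and $g$ cuts out a smooth cubic on $L$. Let $p\in Y\cap L$, and suppose, say, that $a_1(p)\ne0$. Near $p$ the scheme $Y$ is defined by
\[
a_1x_2-a_2x_1,\qquad a_1x_3-a_3x_1,\qquad g.
\]
At $p$, the differentials of the first two equations are linearly independent and vanish on $T_pL$. The differential of $g$ does not vanish on $T_pL$. Thus $Y$ is smooth of dimension~$2$ at $p$.

Now put $U=\PP^5\setminus L$. The exact sequence
\[
0\longrightarrow\cO_U(n-2)\xrightarrow{\ (x_1,x_2,x_3)\ }\cO_U(n-1)^{\oplus3}\longrightarrow\cE\longrightarrow0
\]
defines a vector bundle $\cE$ of rank~$2$. The bundle $\cF=\cE\oplus\cO_U(3)$ has rank~$3$, and
\[
\det\cF\simeq\cO_U(2n+2).
\]
The forms $(a_1,a_2,a_3,g)$ give a section $s$ of $\cF$ with zero scheme $Y\cap U$. As the $b_{ik}$ and $q_k$ vary, these sections generate $\cF$ on $U\setminus\Pi$. By Lemma~\ref{lem:bertini}, applied to the zero section, $Y$ is smooth of dimension~$2$ at each of its points in $U\setminus\Pi$.

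It remains to treat the points of $\Pi$. The normal derivative of $s$ along $\Pi$ is a map of rank~$3$ bundles
\[
\mu\colon\cO_\Pi(1)^{\oplus3}\longrightarrow\cF|_\Pi.
\]
It is the composition of the $4\times3$ matrix formed by the $b_{ik}$ and the $q_k$ with the surjection
\[
\cO_\Pi(n-1)^{\oplus3}\oplus\cO_\Pi(3)\longrightarrow\cF|_\Pi.
\]
Consequently, the maps $\mu$ obtained by varying $b_{ik}$ and $q_k$ generate the bundle $\mathcal Hom(\cO_\Pi(1)^{\oplus3},\cF|_\Pi)$. Apply Lemma~\ref{lem:bertini} to its strata of constant rank. The strata of rank $2$, $1$, and $0$ have codimension $1$, $4$, and $9$, respectively. Hence $\mu$ has rank at least~$2$ everywhere, and $\det\mu$ defines a smooth curve $C\subset\Pi$ of degree
\[
(2n+2)-3=2n-1.
\]

Let $p\in\Pi$. In a local trivialization of $\cF$, write $s=Mu$. Here $u=(u_1,u_2,u_3)^{T}$ is a column of local equations of $\Pi$, and $M$ is a $3\times3$ matrix over $\cO_{\PP^5,p}$ whose restriction to $\Pi$ represents $\mu$. If $p\notin C$, then $M$ is invertible and $Y=\Pi$ near $p$.

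If $p\in C$, then $M(p)$ has rank~$2$. After changing the trivialization and the equations $u_i$, we may assume that $M=\operatorname{diag}(1,1,v)$. The restriction of $v$ to $\Pi$ is a local equation of the smooth curve $C$. Therefore $u_1,u_2,u_3,v$ are part of a regular system of parameters at $p$, and the local ideal of $Y$ is
\[
(u_1,u_2,u_3v)=(u_1,u_2,u_3)\cap(u_1,u_2,v).
\]
So $Y$ is a reduced complete intersection at $p$. The surface $Z$ is given by $u_1=u_2=v=0$ and is smooth at $p$, and $Z\cap\Pi=C$ as schemes.
\end{proof}

In particular, the dualizing sheaf $\omega_Y$ is invertible.

\begin{lemma}\label{lem:Y}
The surface $Y$ is arithmetically Cohen--Macaulay, $I_Y=J+(g)$, and
\begin{equation}\label{eq:NY}
N_Y(t)=(1-t^3)(1-3t^n+t^{n+1}+t^{2n-1}).
\end{equation}
Moreover, $\omega_Y(4-2n)$ has a global section with no zeros on $\Pi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, the ideal $J+(g)$ has height~$3$, so $J$ has height at least~$2$. The Hilbert--Burch theorem~\cite[Theorem~1.4.17]{BH} gives the resolution
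\begin{equation}\label{eq:HB}
0\longrightarrow S(-n-1)\oplus S(-2n+1)\longrightarrow S(-n)^{\oplus3}\longrightarrow S\longrightarrow S/J\longrightarrow0,
\end{equation}
where the first map has columns $(x_1,x_2,x_3)^T$ and $(a_1,a_2,a_3)^T$. Thus $S/J$ is Cohen--Macaulay of dimension~$4$. The form $g$ lowers its dimension and is therefore a nonzerodivisor. Hence $S/(J+(g))$ is Cohen--Macaulay of dimension~$3$. In particular, $J+(g)$ is saturated, and~\eqref{eq:NY} follows from~\eqref{eq:HB}.

Dualize~\eqref{eq:HB}. The canonical module $\Omega=\operatorname{Ext}^2_S(S/J,S(-6))$ has two generators $\eta_1,\eta_2$, of degrees $5-n$ and $7-2n$, with relations
\[
x_i\eta_1+a_i\eta_2=0,\qquad i=1,2,3.
\]
So $\eta_2$ generates the associated sheaf wherever some $x_i$ is nonzero, and in particular along $\Pi$. The canonical module of $R_Y$ is $(\Omega/g\Omega)(3)$. In it the class of $\eta_2$ has degree $4-2n$, and this class is the required section.
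\end{proof}

\begin{proposition}\label{prop:Z}
The surface $Z$ is smooth, irreducible, and arithmetically Cohen--Macaulay. Its ideal is generated by five forms of degrees $3,n,n,n,2n-1$, and
\begin{equation}\label{eq:NZ}
N_Z(t)=(1-t^3)(1-3t^n+t^{n+1})+3t^{2n}(1-t).
\end{equation}
\end{proposition}

\begin{proof}
Since $Y=Z\cup\Pi$ is reduced and $Z\cap\Pi=C$, restriction to $\Pi$ gives an isomorphism
\[
\cI_{Z/Y}\simeq\cI_{C/\Pi}\simeq\cO_\Pi(-2n+1).
\]
By Lemma~\ref{lem:Y}, we have $R_Y=\bigoplus_kH^0(\cO_Y(k))$. The kernel of $R_Y\to R_Z$ is therefore $\bigoplus_kH^0(\cI_{Z/Y}(k))$, and we get an exact sequence
\begin{equation}\label{eq:residual}
0\longrightarrow R_\Pi(-2n+1)\longrightarrow R_Y\longrightarrow R_Z\longrightarrow0.
\end{equation}
Its left term is cyclic, so $I_Z$ is generated by $I_Y$ and one form of degree $2n-1$. Also,
\[
N_Z(t)=N_Y(t)-t^{2n-1}(1-t)^3.
\]
Since $(1-t^3)-(1-t)^3=3t(1-t)$, formula~\eqref{eq:NZ} follows from~\eqref{eq:NY}.

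The first two modules in~\eqref{eq:residual} have depth~$3$, so $R_Z$ has depth at least~$2$. Hence $Z$ is connected. It is smooth by Lemma~\ref{lem:local}, and thus irreducible.

To prove that $R_Z$ is Cohen--Macaulay, it suffices by Serre duality to show that
\begin{equation}\label{eq:vanishing}
H^1(\omega_Z(k))=0\qquad\text{for all }k\in\Z.
\end{equation}
The annihilator of $\cI_{Z/Y}$ in $\cO_Y$ is $\cI_{\Pi/Y}$, so
\[
\omega_Z\simeq\mathcal Hom_{\cO_Y}(\cO_Z,\omega_Y)\simeq\cI_{\Pi/Y}\otimes\omega_Y.
\]
This gives an exact sequence
\[
0\longrightarrow\omega_Z\longrightarrow\omega_Y\longrightarrow\omega_Y|_\Pi\longrightarrow0.
\]
The section provided by Lemma~\ref{lem:Y} trivializes $\omega_Y(4-2n)|_\Pi$. Every global section of $\omega_Y(k)|_\Pi$ is thus the product of this section and a form in $x_1,x_2,x_3$. It follows that
\[
H^0(\omega_Y(k))\longrightarrow H^0(\omega_Y(k)|_\Pi)
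\]
is surjective for every $k$. Hence $H^1(\omega_Z(k))$ injects into $H^1(\omega_Y(k))$. The latter space is dual to $H^1(\cO_Y(-k))$, which is zero by Lemma~\ref{lem:Y}. This proves~\eqref{eq:vanishing}.
\end{proof}

\section{Proof of Theorem 1.1}

We will apply Proposition~\ref{prop:anti} with $r=4n-2$. The next lemma shows that this twist is large enough.

\begin{lemma}\label{lem:ample}
The line bundle $\omega_Z^{-1}(4n-2)$ is very ample.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:Z}, the conormal bundle of $Z$ is a quotient of
\[
\mathcal G=\cO_Z(-3)\oplus\cO_Z(-n)^{\oplus3}\oplus\cO_Z(-2n+1).
\]
It has rank~$3$, and its determinant is $\omega_Z^{-1}(-6)$ by adjunction. Thus $\omega_Z^{-1}(-6)$ is a quotient of $\bigwedge^3\mathcal G$. Since $n\ge3$, the bundle $\bigwedge^3\mathcal G$ is a direct sum of line bundles $\cO_Z(-d)$ with
\[
d\le n+n+(2n-1)=4n-1.
\]
Hence $\omega_Z^{-1}(4n-7)$ is globally generated, and its tensor product with $\cO_Z(5)$ is very ample.
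\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be a general member of $|\omega_Z^{-1}(4n-2)|$. By Lemma~\ref{lem:ample} and the Bertini theorem, $X$ is a smooth irreducible curve. By Propositions~\ref{prop:anti} and~\ref{prop:Z}, the two-dimensional domain $R_X$ is Gorenstein. It is regular away from the irrelevant ideal, so it is normal by Serre's criterion.

From~\eqref{eq:NZ} we get
\[
t^{4n+4}N_Z(t^{-1})=-(1-t^3)(t^{3n}-3t^{3n+1}+t^{4n+1})-3t^{2n+3}(1-t).
\]
Adding this to~\eqref{eq:NZ} and using~\eqref{eq:anti}, we find
\begin{align*}
N_X(t)&=(1-t^3)\bigl(1-3t^n+t^{n+1}+3t^{2n}-3t^{2n+1}-t^{3n}+3t^{3n+1}-t^{4n+1}\bigr)\\
&=(1-t^3)(1-t^n)^3(1+t^{n+1}).
\end{align*}
Division by $(1-t)^4$ gives
\[
h_{R_X}(t)=\Psi_3(t)\,\Psi_n(t)^3\,(1+t^{n+1}).
\]

All roots of this polynomial are roots of unity, and its last factor is divisible by $\Phi_{2n+2}$. Let $\zeta$ be a primitive root of unity of order $n+1$. Since $n+1$ exceeds both $3$ and $n$, we have $\Psi_3(\zeta)\Psi_n(\zeta)\ne0$, while $1+\zeta^{n+1}=2$. So $\Phi_{n+1}$ does not divide $h_{R_X}$. By Lemma~\ref{lem:test}, the polynomial $h_{R_X}$ is not of type CI.
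\end{proof}

\begin{remark}
The ring $R_X$ has the same Hilbert series as a weighted complete intersection of multidegree $(3,n,n,n,2n+2)$ in $\PP(1,1,1,1,1,1,n+1)$. That ring needs a generator of degree $n+1$, whereas $R_X$ is generated in degree~$1$. In $R_X$, the term $t^{n+1}$ of the numerator comes instead from the linear syzygy in~\eqref{eq:HB}. Our examples do not decide the conjecture of~\cite{CGM}, which concerns one-dimensional rings with a nonstandard grading.
\end{remark}

\section{Consequences of Theorem 1.1}

Further examples are obtained by taking cyclic covers.

\begin{lemma}\label{lem:cover}
Let $R$ be the homogeneous coordinate ring of a smooth irreducible arithmetically Gorenstein curve, and let $d\ge2$. Then there is another such curve whose coordinate ring has $h$-polynomial $h_R\Psi_d$.
\end{lemma}

\begin{proof}
Choose $\varphi\in R_d$ with reduced zero divisor on the curve, and set
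\[
R'=R[z]/(z^d-\varphi),\qquad \deg z=1.
\]
This is a standard graded Gorenstein ring of dimension~$2$ with $h_{R'}=h_R\Psi_d$. The curve $\operatorname{Proj}R'$ is a cyclic cover of a smooth curve branched along a reduced divisor, so it is smooth. Since $R'$ has depth~$2$, this curve is connected and $R'$ is its homogeneous coordinate ring.
\end{proof}

\begin{corollary}\label{cor:codim}
For all $c\ge4$ and $d\ge2$ there is a cyclotomic standard graded normal Gorenstein domain of codimension $c$ and dimension $d$ whose $h$-polynomial is not of type CI. In codimension at most~$2$, every cyclotomic standard graded Cohen--Macaulay domain is a complete intersection.
\end{corollary}

\begin{proof}
Start from Theorem~\ref{thm:main} with $n=3$ and take $c-4$ successive double covers as in Lemma~\ref{lem:cover}. We obtain a two-dimensional normal Gorenstein domain with $h$-polynomial
\[
\Psi_2^{c-4}\,\Psi_3^4\,\Phi_8.
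\]
Its codimension is $c$. The polynomial is not divisible by $\Phi_4$, so it is not of type CI by Lemma~\ref{lem:test}. Adjoining $d-2$ variables gives the required ring.

The second assertion is classical. The $h$-polynomial of a cyclotomic algebra is palindromic, and a graded Cohen--Macaulay domain with palindromic $h$-polynomial is Gorenstein~\cite[Theorem~4.4]{Stanley}. By Serre's theorem, a Gorenstein ring of codimension at most~$2$ is a complete intersection; see~\cite[Corollary~21.20]{Eisenbud}.
\end{proof}

Higashitani and Yanagida ask which multiplicities occur for cyclotomic Cohen--Macaulay rings whose $h$-polynomial is not of type CI~\cite[Question~1.1]{HY}. For domains we have the following.

\begin{corollary}\label{cor:mult}
For every $k\ge1$ there is a cyclotomic standard graded normal Gorenstein domain of multiplicity $162k$ whose $h$-polynomial is not of type CI.
\end{corollary}

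\begin{proof}
Write $k=p_1\cdots p_s$ with $p_i$ prime. Starting again from $n=3$, take cyclic covers of degrees $p_1,\ldots,p_s$. The resulting $h$-polynomial is
\[
\Phi_3^4\,\Phi_8\,\Phi_{p_1}\cdots\Phi_{p_s}.
\]
Its value at $1$ is $162k$. It is divisible by $\Phi_8$ and not by $\Phi_4$, so Lemma~\ref{lem:test} applies.
\end{proof}

\begin{thebibliography}{KMMNP01}

\bibitem[BD21]{BD}
A.\,Borz\`\i, A.\,D'Al\`\i,
\emph{Graded algebras with cyclotomic Hilbert series},
J. Pure Appl. Algebra 225 (2021), 106764.

\bibitem[BH98]{BH}
W.\,Bruns, J.\,Herzog,
\emph{Cohen--Macaulay Rings}, revised ed.,
Cambridge University Press, 1998.

\bibitem[CGM16]{CGM}
E.-A.\,Ciolan, P.\,A.\,Garc\'\i a-S\'anchez, P.\,Moree,
\emph{Cyclotomic numerical semigroups},
SIAM J. Discrete Math. 30 (2016), 650--668.

\bibitem[Ei95]{Eisenbud}
D.\,Eisenbud,
\emph{Commutative Algebra with a View Toward Algebraic Geometry},
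Graduate Texts in Mathematics, vol.~150, Springer, 1995.

\bibitem[HY26]{HY}
A.\,Higashitani, T.\,Yanagida,
\emph{On the $h$-polynomials of cyclotomic standard graded Cohen--Macaulay rings},
arXiv:2611.16362 (2026).

\bibitem[Kl74]{Kleiman}
S.\,L.\,Kleiman,
\emph{The transversality of a general translate},
Compositio Math. 28 (1974), 287--297.

\bibitem[KMMNP01]{KMMNP}
J.\,O.\,Kleppe, J.\,C.\,Migliore, R.\,Mir\'o-Roig, U.\,Nagel, C.\,Peterson,
\emph{Gorenstein liaison, complete intersection liaison invariants and unobstructedness},
Mem. Amer. Math. So
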